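\documentclass[prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\rr}{\mathbf r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\TR}{\mathrm{Tr}}

\begin{document}

\title{Ideal Weyl Semimetal Turned Trivial with Weak Featureless Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ideal Weyl semimetal realized in optical Raman lattices is expected to stay
conducting under weak disorder that preserves translation symmetry on average. We
prove that this protection can fail, and determine the energy scale at which it does.
An arbitrarily weak random potential, statistically uniform and exactly independent
beyond a finite distance, can turn the semimetal into a trivial insulator with a true
spectral gap. At strength $\lambda$, the largest gap that such disorder can open lies
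between $c\lambda^2/\ln^4(1/\lambda)$ and $C\lambda^2$. More generally, a weak
potential can move the Hall conductance per layer from its clean value $\nu_0$ to any
other $\nu\in(-1,1)$, and the optimal gap is $\lambda^2/|\nu-\nu_0|$ up to the same
logarithm.
\end{abstract}

\maketitle

The chiral anomaly entered high energy physics through the decay of the neutral
pion~\cite{ABJ}, and has since become a standard way to decide whether massless
fermions can acquire a mass. On a lattice it requires Weyl fermions to come in pairs
of opposite chirality~\cite{NN}. Weyl semimetals realize such pairs as band
touchings~\cite{Wan}, and the ideal Weyl semimetal has just one pair. If its nodes are
$2k_0$ apart, the anomaly shows up as a Hall conductance $\nu_0=k_0/\pi$ per layer, in
units of $e^2/h$~\cite{Wan,YLR}. A band insulator with the same unit cell would give an
integer. This mismatch is the usual reason why the pair cannot be removed trivially.

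The known ways to make the ideal semimetal insulating at fixed node separation
respect this reasoning. A density wave at wavevector $2k_0$ opens a gap but breaks
translation symmetry~\cite{YLR}, and its dislocations carry chiral modes~\cite{WZ}.
Strong interactions can open a symmetric gap with topological order~\cite{WGB}. Weak
disorder produces a small density of states at the nodes~\cite{rare}, while strong
disorder can drive the system out of the Weyl phase~\cite{strong}. Yi and
Burkov~\cite{YB} argued that average translation symmetry forbids localization within
that phase. In the latest form of the argument~\cite{Burkov26}, restoring the symmetry
requires a network of chiral dislocations that spans the sample, which excludes a state
made of finite loops.

In cold atoms the two-node band was designed in Ref.~\cite{Lu} and observed in
Ref.~\cite{Wang}. Li and Liu~\cite{LiLiu} discussed this achievement, stressed the
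protection of the nodes, and proposed an extension to fermions. We consider
noninteracting fermions in the tight-binding model of that Raman lattice~\cite{Lu},
\begin{align}
H_0={}&a(\sigma_x\sin k_x+\sigma_y\sin k_y)\nonumber\\
&+\big[b(2-\cos k_x-\cos k_y)+M(k_z)\big]\sigma_z ,
\label{H0}
\end{align}
with $M(p)=\cos k_0-\cos p$ and sites $\rr=(x,y,z)\in\Z^3$. We take $a>0$,
$0<k_0<\pi$ and $2b>1-\cos k_0$, so that the only nodes are $(0,0,\pm k_0)$.

A perturbation $V$ is a random Hermitian operator of fixed finite hopping range. We
assume that it is stationary, meaning that its law is translation invariant. Periodic
and quasiperiodic potentials are included by choosing the origin at random. We say that
$V$ has \emph{strength} $\lambda$ if $\sum_{\rr'}\|V_{\rr\rr'}\|\le\lambda$ for all
$\rr$, and that it \emph{opens a gap} $\Delta$ if $H=H_0+V$ almost surely has no
spectrum in $(-\Delta,\Delta)$. It is \emph{finitely dependent} with range $\xi$ if its
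restrictions to any two regions more than $\xi$ apart are independent. Such disorder has
no long-range order of any kind. The Hall conductance per layer is
\be
\nu(H)=-2\pi i\,\T\big(P[\partial_1P,\partial_2P]\big),
\label{nu}
\ee
where $P$ projects on negative energies, $\T$ is the averaged trace per site, and
$\partial_jP=i[P,X_j]$ with $X_j$ the position operators. Throughout, $\lambda$ is
sufficiently small, $\ell=\ln(1/\lambda)$, and $c,C$ are positive constants that do not
depend on $\lambda$ or on the choice of $V$ within a given hopping range. We prove three
statements.

\medskip\noindent{\bf Theorem 1.} {\it If a perturbation of strength $\lambda$ opens a
gap $\Delta$, then}
\be
|\nu-\nu_0|\le C\,(\lambda^2/\Delta+\lambda\ell).
\label{upper}
\ee

\noindent{\bf Theorem 2.} {\it Fix $\bar\nu<1$. For every $\nu_*$ with
$|\nu_*|\le\bar\nu$ there is a perturbation of strength $\lambda$ that opens a gap
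\be
\Delta\ge\frac{c\,\lambda^2}{(|\nu_*-\nu_0|+\lambda)\,\ell^4}
\label{lower}
\ee
and gives $\nu=\nu_*$. It is an on-site, spin-diagonal potential, except that for
$k_0=\pi/2$ it also modulates the hopping along $z$. For $\nu_*=0$ all three Hall
conductances vanish, and the perturbation can be chosen either periodic or finitely
dependent with range $C\ell^2/\lambda^2$.}

\medskip\noindent{\bf Theorem 3.} {\it If a finitely dependent perturbation opens a gap,
then $\nu$ is an integer. The supremum $\Delta_{\max}$ of the gaps opened by finitely
dependent perturbations of strength $\lambda$, with any $\xi$ and at most
nearest-neighbor hopping, satisfies}
\be
c\lambda^2/\ell^4\le\Delta_{\max}\le C\lambda^2 .
\label{main}
\ee

Average translation symmetry thus protects the semimetal against gaps larger than order
$\lambda^2$, and this exponent is exact. Theorem~1 refines the sum-rule method of Onishi
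and Fu~\cite{OF}. Their bound involves the total optical weight and says nothing at
$\nu=0$, whereas Eq.~\eqref{upper} involves only the weight near the nodes and the
\emph{change} of $\nu$. Theorem~2 uses the known picture of a dislocation as the edge of
a Chern layer~\cite{WZ,YB}, but all its dislocations are finite loops.

We need three properties of $\nu$ on the class of stationary, invertible, Hermitian
operators with exponentially decaying matrix elements, all bounds being uniform in the
disorder. It is additive under direct sums. It is constant along continuous paths in
this class~\cite{BES,PSB}. Finally, it vanishes for operators that are block diagonal
over a stationary family of sets of bounded diameter. Indeed, $X_j$ can then be replaced
in Eq.~\eqref{nu} by the bounded position $\tilde X_j$ relative to the block center,
which makes $\nu$ proportional to $\T[P\tilde X_1P,P\tilde X_2P]=0$.

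The proof of Theorem~1 starts from a bound on the local density of states. For every
realization of $V$ and every $\eta\ge\lambda$,
\be
\mathrm{tr}\,\langle\rr|1_{[-\eta,\eta]}(H)|\rr\rangle\le C\eta^3 .
\label{dos}
\ee
To see this, let $N\le1$ be the supremum of $\|f\|_\infty$ over normalized states $f$ in
this energy window. Since $Hf$ is in the same window, $\|H_0f\|_\infty\le2\eta N$. Let
$\Pi$ be a smooth momentum cutoff, equal to one for $|H_0|\le K\eta$ and to zero for
$|H_0|\ge2K\eta$. A smooth dyadic shell $|H_0|\sim s$ contributes at most
$Cs^2(1+s|\rr|)^{-4}$ to the kernel of $H_0^{-1}$, and this sums to $C/s$. Hence
$(1-\Pi)H_0^{-1}$ has norm at most $C/(K\eta)$ on bounded functions. Writing
$f=\Pi f+(1-\Pi)H_0^{-1}H_0f$ gives $N\le C(K\eta)^{3/2}+CN/K$. A large fixed $K$ yields
Eq.~\eqref{dos}.

Now put $v_j=\partial_jH$, and define measures on pairs of energies $(E,E')$ by
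\[
\mu_{jl}(I\times I')=\T\big(1_I(H)\,v_j\,1_{I'}(H)\,v_l\big).
\]
The measure $\mu=\mu_{11}+\mu_{22}$ is positive and symmetric, and $|\mu_{12}|\le\mu$ by
the Cauchy--Schwarz inequality. With $e=\min(|E|,|E'|)$, Eq.~\eqref{dos} gives
$\mu\{e\le\eta\}\le C\eta^3$ for $\eta\ge\lambda$. Equation~\eqref{nu} reads
$\nu=-2\pi i\int F\,d\mu_{12}$, where
\[
F=\frac{\sgn(E')\,1_{EE'<0}}{(E-E')^2}
=\int\frac{d\omega}{4\pi}\frac{E'-E}{(E-i\omega)^2(E'-i\omega)^2}.
\]
The frequencies $|\omega|>\lambda$ contribute at most $C/\lambda^2$ to $F$, which we use
for $e\le\lambda$. The frequencies $|\omega|<\lambda$ contribute at most $C\lambda/e^3$,
which we use for $e>\lambda$. With $G=(H-i\omega)^{-1}$ it follows that
\begin{align}
\nu&=\nu_>-2\pi i\int_{e\le\lambda}F\,d\mu_{12}+O(\lambda\ell),\label{split}\\
\nu_>&=-\frac i2\int_{|\omega|>\lambda}\T(G^2v_1Gv_2-Gv_1G^2v_2)\,d\omega .\nonumber
\end{align}
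The same formula holds for $H_0$ with $\nu_0$ on the left. There the Kubo integral
converges absolutely and averages the Chern numbers of the $k_z$ slices, and the integral
over $e\le\lambda$ is $O(\lambda)$.

The term $\nu_>$ barely feels $V$. By Eq.~\eqref{dos},
$\T|G|^4\le C/(|\omega|+\omega^4)$ for $|\omega|>\lambda$, and
$\int_{|\omega|>\lambda}\T|G|^3d\omega\le C$. Both bounds also hold for $H_0$. Replace
the resolvents and velocities by the clean ones, one at a time. The resolvent identity,
the bound $\|\partial_jV\|\le C\lambda$ and H\"older's inequality show that $\nu_>$
changes by $O(\lambda\ell)$.

The remaining term is controlled by the sum rule
\[
\int\frac{h(E)-h(E')}{E-E'}\,d\mu=-\T\big(h(H)(\partial_1^2H+\partial_2^2H)\big),
\]
which follows from $\T\big(\partial_j(h(H)v_j)\big)=0$. Take $h=\sgn-\sgn_\lambda$, where
$\sgn_\lambda$ is smooth, has slope $O(1/\lambda)$, and equals $\sgn$ outside
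$[-\lambda,\lambda]$. This $h$ is smooth on the gapped spectrum. The right side is
$O(\lambda^3)$. The integrand vanishes for $e>\lambda$, and otherwise equals
$2\cdot1_{EE'<0}/|E-E'|+O(1/\lambda)$. Therefore
\[
\int_{e\le\lambda,\;EE'<0}\frac{d\mu}{|E-E'|}\le C\lambda^2 .
\]
Since $|E-E'|\ge2\Delta$ here, the integral in Eq.~\eqref{split} is
$O(\lambda^2/\Delta)$. This proves Theorem~1.

The design behind Theorem~2 is a density wave whose wavevector is $2k_0$ locally but
$2\pi\nu_*$ on average. Closed dislocation loops make up the difference. Put
$\epsilon=|\nu_*-\nu_0|$ and $D=\lceil A\ell/\lambda\rceil$, and let $R$ be the least
power of two with $R\ge D+\epsilon D^2$. The loops will have spacing of order $D$ and size
at most of order $R$. We also use a small constant $\delta$. The large constant $A$ is
fixed after $\delta$.

We first choose random centers $\rr_j$ with integer colors $1\le\alpha_j\le C$. We need
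the centers to be at least $R/2$ apart, every site to be within $R$ of a center, and
centers within $20R$ of each other to have different colors. Holroyd and
Liggett~\cite{HL} proved that $\Z$ has a stationary random $4$-coloring in which neighbors
differ and sets at distance greater than one are independent. We combine it with greedy
thinning, as in Refs.~\cite{HL,HSW}, one scale at a time.

Start from all of $\Z^3$ at step $i=0$. At step $i$ the points are at least $2^i$ apart.
Join those within $40\cdot2^i$, which gives a graph of bounded degree. Orient the edges
lexicographically, and sort them by their lexicographic ranks among the edges at their two
ends. There are boundedly many classes, and each is a disjoint union of directed paths,
single points included. Put an independent Holroyd--Liggett coloring on every path. The
lists of colors received by the points form a proper coloring of the graph. Go through
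these colors in order, and keep a point unless a kept point is closer than $2^{i+1}$. This
gives the set for step $i+1$. By induction every site is within $2^{i+1}$ of the $i$th set.
We stop at the colored set with $2^{i+1}=R$. Step $i$ adds $C2^i$ to the range of
dependence, so the result is stationary and finitely dependent with range $CR$. For a
periodic pattern we use instead a random translate of $R\Z^3$, colored by residues modulo
$21$.

Next we build a partition of unity. Let
\[
g_j=1+\alpha_j\big(1-|\rr-\rr_j|^2/R^2\big),
\]
let $\hat g_j$ be $g_j$ truncated to $[0,1]$, and set
\[
\chi_j=\Big(\hat g_j-\max_{i:\,\alpha_i<\alpha_j}\hat g_i\Big)_+ ,
\]
with an empty maximum equal to zero. The sum $\sum_j\chi_j$ telescopes to
$\max_j\hat g_j=1$. Each $\chi_j$ has slope at most $C/R$ and vanishes beyond $\sqrt2R$
from $\rr_j$.

Let the constant $n_1$ exceed the number of centers in any ball of radius $20R$. By
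Dirichlet's approximation theorem there is a multiple $L\le CD/\delta$ of $2n_1D$ for which
$\epsilon L$ is less than $\delta$ from an integer. Going through the colors in order, give
each center the least integer height $z_j$ above its own such that
$\mathrm{dist}(z_j-z_i,L\Z)\ge D$ for all earlier centers within $20R$. This is possible
because each of them forbids fewer than $2D$ residues. With the sawtooth
$s_j(z)=(z-z_j)\bmod L$, define
\be
\phi=\phi_0+2\pi\nu_*z+(2k-2\pi\nu_*)\sum_j\chi_j(\rr)\,s_j(z),
\label{phi}
\ee
where for now $k=k_0$. We take $\phi_0=0$ if $\nu_*=0$, and $\phi_0$ independent and
uniform on the circle otherwise. For $k_0\ne\pi/2$ the perturbation is
\be
V=\tfrac12\lambda\cos\phi(\rr)\,\sigma_z+w(\rr),
\label{V}
\ee
with a scalar shift $|w|\le\lambda/2$ to be chosen below.

The phase jumps only across horizontal \emph{disks}. A disk consists of the sites within
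$2R$ of a center $\rr_j$ in one plane $s_j(z)=0$. Distinct disks are at least $D$ apart. The
jump across a disk has size $2\pi\epsilon L\chi_j$, and it is harmless where it is close to
a multiple of $2\pi$. For each integer $n$, we call the subset of a disk on which
\[
n+\delta\le\epsilon L\chi_j\le n+1-\delta
\]
a \emph{ring}. Since $\epsilon L\chi_j$ has slope at most $C/D$, distinct rings, and also
distinct disks, are more than $12d$ apart. Here $d=cD$ with $c$ independent of $A$.

The $3d$-neighborhood of a ring has at most $CRD^2$ sites. For $\epsilon D<1$ this is clear,
as $R\le4D$. Otherwise, note that $\chi_j$ is neither $0$ nor $1$ on a ring, by the choice
of $L$. So it equals one of boundedly many functions $g_j$, $1-g_i$ or $g_j-g_i$. Because
$\alpha_i\neq\alpha_j$, each of these is a constant plus a nonzero integer times
$|\rr-\rr_c|^2/R^2$, with $\rr_c$ within $CR$ of $\rr_j$. The ring is thus covered by
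boundedly many annuli of radius at most $CR$ and area at most
$\pi R^2/(\epsilon L)\le CRD$, which gives the claim.

We verify the design in two parts, first the gap and then the Hall conductance. The second
part deforms the model, so we prove the gap along the whole deformation. Let $H_\phi$ be
Eq.~\eqref{H0} with $M$ replaced by
\[
M_\phi=M(k_z)+\tfrac14\lambda\,\big(e^{i\phi}W+W^\dagger e^{-i\phi}\big).
\]
The physical model has $W=1$. In stage~(i) we raise $b$ to $\max(b,3)$. We then add a second
orbital, with Pauli matrices $\tau$, and take
\[
M(p)=(1-\cos p)\tau_z+\beta\sin p\,\tau_x-m_0 .
\]
In stage~(ii), $\beta$ grows from $0$ to $1$ at $k=k_0$, with
$m_0=[(1-\cos k)^2+\beta^2\sin^2k]^{1/2}$. In stage~(iii), $\beta=1$ and
$m_0=2\sin(k/2)$, and $k$ moves from $k_0$ to $\pi\nu_*$, both here and in Eq.~\eqref{phi}.
The functions $\chi_j$ and $s_j$ stay fixed.

At every stage exactly two smooth branches of $M(p)$ cross zero. They do so at $p=\pm k$,
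with velocities $\pm v$ bounded away from zero. In stage~(ii) this holds because
$(1-\cos p)^2+\beta^2\sin^2p$ has positive derivative on $(0,\pi)$. In stage~(iii) the
branches are $\pm2\sin(p/2)-m_0$, and the density of negative states of $M$ is $1+k/\pi$. We
choose the unit zero modes $u_\pm$ real and continuous along the path, and set
$W=|u_+\rangle\langle u_-|$. In stage~(iii) their Bloch vectors are
$(\pm\cos\frac k2,0,\sin\frac k2)$, so $\langle u_-|u_+\rangle^2=\sin^2\frac k2$. At
$\beta=0$ the added orbital decouples. Its mass lies in $(-4,0)\subset(-2b,0)$, so it is a
stack of Chern layers and contributes $1$ to $\nu$.

Consider first a perfect wave, $\phi=2kz+\phi'$ with constant $\phi'$. We claim that $M_\phi$
has gap $\lambda/10$, and the same density of negative states as $M$. Let $\Pi$ now project
on the two branches at momenta $\pm k+q$ with $|q|\le\lambda^{2/3}$. On its range, $M$ and the
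resonant scattering from $-k+q$ to $k+q$ give
\be
\begin{pmatrix}vq&\lambda e^{i\phi'}/4\\ \lambda e^{-i\phi'}/4&-vq\end{pmatrix}+o(\lambda).
\label{block}
\ee
The operator $e^{i\phi}W$ has other matrix elements on this range in two cases only. It acts
within a branch if $k=O(\lambda^{2/3})$, with amplitude $o(1)$. It maps the $+$ branch to the
$-$ branch if $k$ is within $O(\lambda^{2/3})$ of $0$ or $\pm\pi/2$, with amplitude of modulus
$\langle u_-|u_+\rangle^2+o(1)$. For $k_0\ne\pi/2$ this happens only in stage~(iii), where the
modulus is at most $\frac12+o(1)$. For $k_0=\pi/2$ we multiply $W$ on the right by
$1-\frac12(1-\beta)(1+\sin k_z)$, taking $\beta=0$ in the physical model and in stage~(i). This
keeps Eq.~\eqref{block}, and in stages~(i) and~(ii) reduces the unwanted amplitude to
$\beta/(1+\beta^2)+o(1)$, again at most $\frac12+o(1)$.

In all cases $\Pi M_\phi\Pi$ has gap $\lambda/9$ on the range of $\Pi$. The complementary block
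has gap $c\lambda^{2/3}$, so eliminating it gives a correction $O(\lambda^{4/3})$. This proves
the claimed gap. The gap stays open while we switch off, in turn, the coupling between the
blocks, the wave in the complementary block, and all corrections to the matrix in
Eq.~\eqref{block}. That matrix has half of its states negative, as does $M$ on the range of
$\Pi$. The density of negative states is therefore unchanged.

For a perfect wave, $H_\phi$ decomposes over the spectral values $m$ of $M_\phi$ into
two-dimensional models, given by Eq.~\eqref{H0} with $M=m$. We have $|m|\ge\lambda/10$ and
$m\ge-2b+c$. Each of these models has gap $c\lambda$, with Chern number $1$ for $m<0$ and $0$
for $m>0$. At the end of stage~(iii) the phase~\eqref{phi} is itself a perfect wave, so there
\be
\nu(H_\phi)=1+\nu_* .
\label{end}
\ee

For the actual phase~\eqref{phi} the gap survives away from the defects. There is
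$\gamma=c\lambda\le\lambda/2$ such that
\be
\|H_\phi f\|\ge3\gamma\|f\|
\label{local}
\ee
whenever $f$ vanishes within distance $d$ of all disks. In the physical model it suffices that
$f$ vanish within $d$ of all rings. To prove this, take a cube of side $K/\lambda$. Freezing all
$\chi_j$ at one of its sites changes $\phi$ on the cube by $O(\epsilon LK/\lambda R)=O(1/\ell)$.
If the cube meets no disk, the frozen phase is a perfect wave, because $\sum_j\chi_j=1$. If it
meets a disk but no ring in the physical model, we freeze at a site of the disk. The frozen phase
is then within $2\pi\delta$ of a perfect wave, modulo $2\pi$. For small $\delta$, states
supported in the interior of such cubes therefore obey $\|H_\phi f\|\ge c\lambda\|f\|$. Now use
the standard localization argument~\cite{CFKS}. A smooth partition $\sum_i\theta_i^2=1$
subordinate to cubes of this size satisfies
\[
\sum_i\|[H_\phi,\theta_i]f\|^2\le C(\lambda/K)^2\|f\|^2 ,
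\]
and a large fixed $K$ gives Eq.~\eqref{local}.

The local gap implies an Agmon-type decay estimate. Let $H'=H_\phi+w$ with $|w|\le\gamma$, and
let Eq.~\eqref{local} hold for all states vanishing on a set $T$. Then every $f$ satisfies
\be
\|1_{\mathrm{dist}(\cdot,T)\ge d}\,f\|\le\gamma^{-1}\|1_{T^c}H'f\|+\lambda^{50}\|f\| .
\label{agmon}
\ee
Indeed, the weight $\Phi=e^{\kappa\min(\mathrm{dist}(\cdot,T),d)}-1$ vanishes on $T$, so
\[
2\gamma\|\Phi f\|\le\|H'\Phi f\|\le\|\Phi H'f\|+C\kappa\|(\Phi+1)f\| .
\]
With $C\kappa=\gamma$ this gives $\|\Phi f\|\le\gamma^{-1}\|\Phi H'f\|+\|f\|$. We fix $A$ so
large that $e^{\kappa d}-1\ge\lambda^{-50}$, and divide by $e^{\kappa d}-1$.

We now choose $w$ to move the levels of each defect away from zero. The defects can be either
all the rings or all the disks. Let $\Omega$ be the $3d$-neighborhood of one defect, and suppose
that for every defect
\[
\TR\big(1_\Omega1_{[-\gamma,\gamma]}(H_\phi)\big)\le\mathcal N\le\lambda^{-6}
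\]
with $\mathcal N$ a positive integer. Divide $[-\gamma,\gamma)$ into $2\mathcal N$ equal
intervals, and put $\Delta_0=\gamma/(4\mathcal N)$. At least one midpoint $E_\Omega$ obeys
\be
\|(H_\phi-E_\Omega)f\|\ge\Delta_0\|f\|
\label{pigeon}
\ee
for all $f$ supported in $\Omega$. Otherwise each interval would carry $3/4$ of the spectral
weight of some normalized state in $\Omega$, and the trace would be at least $3\mathcal N/2$. We
take the lowest such midpoint and set $w=-\sum_\Omega E_\Omega1_\Omega$.

This choice opens a global gap. Let $\theta$ have slope $O(1/d)$, equal one within $2d+1$ of the
defects, and vanish beyond $3d$. Let $f_{\rm far}$ be the part of an arbitrary state $f$ at
distance at least $2d$ from the defects. Applying Eq.~\eqref{pigeon} to each separate piece of
$\theta f$ gives
\[
\Delta_0\|\theta f\|\le\|H'\theta f\|\le\|H'f\|+Cd^{-1}\|f_{\rm far}\| .
\]
Also $\|(1-\theta)f\|\le\|f_{\rm far}\|$. We bound $f_{\rm far}$ by Eq.~\eqref{agmon}, with $T$
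the $d$-neighborhood of the defects. Since $\Delta_0$ and $1/d$ are at most $\gamma$,
\[
\Delta_0\|f\|\le C\|H'f\|+C\lambda^{50}\|f\| .
\]
As $\Delta_0\ge c\lambda^7$, the operator $H'$ has gap $c\lambda/\mathcal N$.

For the rings of the physical model, Eq.~\eqref{dos} allows $\mathcal N\le C\lambda^3RD^2$. The
gap is then $c/(\lambda^2RD^2)$, which gives Eq.~\eqref{lower}. This is the shift used in
Eq.~\eqref{V}. Every rule in its construction commutes with translations and looks no further
than $CR$. For $\nu_*=0$, the perturbation is therefore periodic, or finitely dependent with
range $CR\le C\ell^2/\lambda^2$, according to the choice of centers. For the disks, anywhere on
the path, counting sites allows $\mathcal N\le CR^2D\le\lambda^{-6}$, and the gap exceeds
$2\lambda^8$.

To find the Hall conductance, call a stationary shift $w$ \emph{admissible} if $|w|\le\gamma$,
if it is supported within $3d$ of the disks, and if $H_\phi+w$ has gap $\lambda^8$. Both shifts
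just constructed are admissible. We claim that any two admissible shifts $w_1,w_2$ give the same
$\nu$. Write $H_i=H_\phi+w_i$ and $w_2-w_1=BJB$, where $B=|w_2-w_1|^{1/2}$ and $J(\rr)=\pm1$.
The matrix
\[
\begin{pmatrix}H_1&B\\B&-J\end{pmatrix}
\]
can be block diagonalized by a triangular congruence in two ways. The results are
$H_2\oplus(-J)$ and $H_1\oplus(-\Gamma)$, where
\[
\Gamma=J+BH_1^{-1}B,\qquad\Gamma^{-1}=J-JBH_2^{-1}BJ .
\]
Scaling the off-diagonal entry of either congruence gives a path of invertible operators. Hence
$\nu(H_2)=\nu(H_1)+\nu(-\Gamma)$. Note also that $\|\Gamma^{-1}\|\le\lambda^{-8}$.

The operator $\Gamma$ hardly couples different disks. Let $\Theta$ equal an arbitrary sign on the
$5d$-neighborhood of each disk, and zero elsewhere. The commutator $[H_1,\Theta]$ lives at
distance at least $d$ from the $3d$-neighborhood $T$ of the disks. By Eq.~\eqref{agmon}, the
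restriction of $H_1^{-1}B$ to such sites has norm at most $\lambda^{42}$. Thus
\[
\|B[\Theta,H_1^{-1}]B\|=\|BH_1^{-1}[H_1,\Theta]H_1^{-1}B\|\le C\lambda^{84}.
\]
Averaging $\Theta BH_1^{-1}B\Theta$ over independent signs removes exactly the terms between
different disks. These terms therefore have norm at most $C\lambda^{84}$, and can be switched off
with $\Gamma$ remaining invertible. What is left is block diagonal over bounded sets, so
$\nu(-\Gamma)=0$. This proves the claim.

Each point of the path now has a well-defined $\nu$. The path is norm continuous, because the sum
in Eq.~\eqref{phi} is bounded by $L$. A shift with gap $2\lambda^8$ thus stays admissible at
nearby points, so $\nu$ is constant in each stage. It increases by one when the second orbital is
added. At the end $w=0$ is admissible, and Eq.~\eqref{end} shows that the physical model has
$\nu=\nu_*$. The same deformation preserves the other two Hall conductances. For $\nu_*=0$ the
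final Hamiltonian is translation invariant. It anticommutes with $\sigma_x$ on the plane $k_x=0$
and with $\sigma_y$ on the plane $k_y=0$, as does the added orbital, so these two conductances
vanish. Theorem~2 is proved.

For Theorem~3 we use two ideas from probability theory. Bounded charge fluctuations on a line lead
to broken translation symmetry~\cite{AGL}, and finite dependence makes height functions
rigid~\cite{HSW,CT}. Constants in this argument may depend on $V$. Because of the gap, polynomials
in $H$ approximate $P$ with an error exponentially small in their degree. So the matrix elements
of $P$ decay exponentially, and depend exponentially weakly on distant values of $V$. The same
holds for the unitary
\[
U=e^{2\pi i\hat P},\qquad\hat P=1_{x\ge0}\,P\,1_{x\ge0}.
\]
Since $(e^{2\pi it}-1)/(t-t^2)$ is entire, $U-1$ decays away from the plane $x=0$, as
$\hat P-\hat P^2$ does.

Let $Y_y$ project on the sites with second coordinate at least $y$. The operator
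$UY_yU^\dagger-Y_y$ decays away from a vertical line. Its trace $Q(y,z)$ over the layer $z$ is a
bounded stationary field with exponentially decaying covariances. The mean of $Q$ is the winding
number of $U$ per layer. The bulk--boundary theorem~\cite{KRS,PSB} states that this winding
number equals $\nu$, up to an orientation sign.

Let $Z$ project on the layers $0\le z<N$, and put $S_N(y)=\sum_{z=0}^{N-1}Q(y,z)$. For $y>0$,
unitarity gives
\[
S_N(0)-S_N(y)=\sum_{\rr,\rr':\,0\le y'<y}|U_{\rr\rr'}|^2\,[Z(\rr)-Z(\rr')],
\]
with spin indices summed. This is bounded by $Cy$ for all $N$. Its variance per layer therefore
tends to zero, which means that
\[
\sum_z\mathrm{Cov}[Q(0,0),Q(0,z)]=\sum_z\mathrm{Cov}[Q(0,0),Q(y,z)].
\]
The right side vanishes as $y\to\infty$, so the left side is zero. Exponential decay of the
covariances then makes the variance of $S_N(0)$ bounded in $N$. A weak $L^2$ limit point of the
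Ces\`aro means of the centered sums gives a real function $\rho_0$ of $V$ such that
\be
S_N(0)=\pm\nu N+\rho_0-\rho_N ,
\label{cob}
\ee
where $\rho_N$ is $\rho_0$ translated by $N$ layers.

On the other hand, $S_N(0)$ is an integer up to contributions from its two ends. Put
$\Lambda=UY_0U^\dagger$. Then $Z\Lambda Z$ differs from the projection $ZY_0$ by a trace-class
operator of trace $S_N(0)$, so
\[
e^{2\pi iS_N(0)}=\det e^{2\pi iZ\Lambda Z}.
\]
The operator $Z\Lambda Z-(Z\Lambda Z)^2=Z\Lambda(1-Z)\Lambda Z$ decays exponentially away from
the points $(0,0,0)$ and $(0,0,N)$. Hence so does $e^{2\pi iZ\Lambda Z}-1$. Near each point, $Z$
can be replaced by the corresponding half-space, with an error $O(e^{-cN})$ in trace norm. Up to
$o(1)$, the determinant is thus the product of two phases, one for $z\ge0$ and one for $z<N$.
Together with Eq.~\eqref{cob} this gives
\[
e^{\pm2\pi i\nu N}=\zeta\,\zeta'_N+o(1),
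\]
where $\zeta$ and $\zeta'_0$ are fixed functions of $V$ of modulus one, and $\zeta'_N$ is the
translate of $\zeta'_0$. A finitely dependent field is mixing, so the mean of the right side
converges as $N\to\infty$. The left side converges only for integer $\nu$. It follows that
$|\nu-\nu_0|\ge\min(\nu_0,1-\nu_0)$, and Theorem~1 gives the upper bound in Eq.~\eqref{main}.
The lower bound is Theorem~2 with $\nu_*=0$. This proves Theorem~3.

These results separate two claims made for the ideal Weyl semimetal. The first is that an
insulator without long-range order cannot have a fractional Hall conductance per
layer~\cite{YB,Burkov26}. Theorem~3 proves this for finitely dependent disorder and a spectral
gap. The second is that the symmetry cannot be restored with finite dislocation loops, and
Theorem~2 is a counterexample. Our loops have a net orientation, which shifts the mean wavevector
of the density wave from $2k_0$ to zero, where no symmetry is broken. By Eq.~\eqref{split} the
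high-frequency part of the Hall response stays close to $\nu_0$, and the low-lying levels cancel
it.

Several questions remain open. The factor $\ell^4$ between our bounds comes from the spacing that
suppresses tunneling between loops, and we do not know whether it can be removed. Our disorder is
designed, and its range grows as $\lambda\to0$, so we make no claim about localization by generic
site-independent impurities. We have not treated interactions or optimized constants. The
perturbation~\eqref{V} consists only of scalar and spin-dependent light shifts, which makes
fermionic atoms in a Raman lattice a natural setting in which to study how the Hall response of
two Weyl nodes can be changed at fixed node separation.

{\bf Conflict of interests.} None.

\end{document}
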